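\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pro}{Pro}
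\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Pro-cdh descent in spectral algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that algebraic $K$-theory, and more generally every connective localizing invariant, satisfies pro-cdh descent on quasi-compact quasi-separated spectral schemes and spectral algebraic spaces. This answers a question of Kelly, Saito and Tamme.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a quasi-compact quasi-separated (qcqs) spectral scheme or spectral algebraic space, so that locally $X$ is the spectrum of a connective $\bE_\infty$-ring. Let $Z\subseteq|X|$ be a closed subset with quasi-compact complement $U$. By a \emph{modification of $X$ along $Z$} we mean a morphism $f\colon Y\to X$ which is proper, locally almost of finite presentation, and an equivalence over $U$. Formal completion along $Z$ produces a square
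\begin{equation}\label{eq.square}
\begin{split}
\xymatrix{
Y\ar[d]_f & Y^\wedge_Z\ar[l]\ar[d]\\
X & X^\wedge_Z\ar[l]
}
\end{split}
\end{equation}
whose right-hand terms are ind-objects. An invariant satisfies \emph{pro-cdh descent} if it turns every such square into a weakly cartesian square of pro-spectra.

For ordinary schemes the problem of proving this for $K$-theory has a long history. Thomason \cite{Th} computed the $K$-theory of a blow-up with regularly immersed center, where no completion is needed. The case of finite morphisms of noetherian schemes comes from the pro-excision theorems of Geisser--Hesselholt \cite{GH} and Morrow \cite{Mo2}, and Morrow \cite{Mo1} treated arbitrary modifications in the presence of resolution of singularities. Kerz, Strunk and Tamme \cite{KST} proved pro-cdh descent for all noetherian schemes and deduced Weibel's conjecture from it. Their theorem was extended to a class of noetherian stacks by Bachmann, Khan, Ravi and Sosnilo \cite{BKRS}, and to all qcqs \emph{derived} schemes by Kelly, Saito and Tamme \cite{KeST}.

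The proofs in \cite{KST} and \cite{KeST} rest on derived blow-ups. A sequence of elements of a simplicial commutative ring defines a map to $\mathbb A^r_\Z$, along which one pulls back the blow-up of the origin together with Thomason's computation. Elements of an $\bE_\infty$-ring only define a map from a free $\bE_\infty$-ring, and free $\bE_\infty$-rings are not flat. In the remark following \cite[Thm.~A]{KeST} the authors ask whether their theorem holds for spectral schemes, and they note that their method does not apply there. Our main result is that it does hold.

\begin{introthm}\label{thm.A}
Let $X$ be a qcqs spectral algebraic space and $Y\to X$ a modification along $Z$. Then the square of non-connective $K$-theory pro-spectra
\[
\xymatrix{
K(X)\ar[r]\ar[d] & K(X^\wedge_Z)\ar[d]\\
K(Y)\ar[r] & K(Y^\wedge_Z)
}
\]
is weakly cartesian.
\end{introthm}

Weakly cartesian means that every Postnikov truncation of the total fibre is zero as a pro-spectrum. In particular there is a long exact sequence of pro-groups
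\[
\cdots\to K_i(X)\to K_i(Y)\oplus K_i(X^\wedge_Z)\to K_i(Y^\wedge_Z)\to K_{i-1}(X)\to\cdots .
\]

The theorem of \cite{KeST} covers all localizing invariants which are connective in the sense of Land and Tamme \cite{LT}; see Definition~\ref{def.conn}. We obtain the same generality.

\begin{introthm}\label{thm.B}
Let $R$ be a connective $\bE_\infty$-ring and $E$ a connective localizing invariant of $R$-linear $\infty$-categories. If $X$ is a qcqs spectral algebraic space over $R$ and $Y\to X$ is a modification along $Z$, then $E$ sends \eqref{eq.square} to a weakly cartesian square.
\end{introthm}

Theorem~\ref{thm.A} is the case where $R$ is the sphere spectrum $\bS$ and $E=K$. Other examples are $\THH$ and $\TC$. Neither of the words `connective' and `weakly' can be removed from Theorem~\ref{thm.B}, see Example~\ref{ex.sharp}.

In the noetherian case one may replace the formal completions by more concrete towers. Let $W$ be noetherian and $I\subseteq\pi_0\mathcal O_W$ a coherent ideal. Call a sequence of closed immersions $W_1\to W_2\to\cdots\to W$ \emph{$I$-adic} if $\mathcal O_W\to\mathcal O_{W_m}$ identifies $\pi_i\mathcal O_{W_m}$ with $\pi_i\mathcal O_W/I^m\pi_i\mathcal O_W$ for all $i$ and $m$.

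\begin{introcor}\label{cor.C}
Let $Y\to X$ be a proper morphism of noetherian spectral algebraic spaces which is an equivalence outside the zero locus of $I\subseteq\pi_0\mathcal O_X$. Let $(X_m)$ be an $I$-adic sequence and $(Y_m)$ an $I\pi_0\mathcal O_Y$-adic sequence lying over it. Then
\[
\{K_i(X,X_m)\}_m\to\{K_i(Y,Y_m)\}_m
\]
is an isomorphism of pro-groups for every $i\in\Z$.
\end{introcor}

This applies for instance to toric modifications over the sphere spectrum, see Example~\ref{ex.toric}. For ordinary schemes it is the descent theorem of \cite{KST}.

A different approach to descent statements of this kind, through nuclear modules, has been proposed by Clausen and Scholze; see the discussion in \cite{KeST} and the related work of Andreychev \cite{An} and Efimov \cite{Ef}. We make no use of it.

\subsection*{Overview}

The proof involves no blow-up formula. Formal arguments reduce Theorem~\ref{thm.B} to the case where $X=\Spec A$ and $Z$ is cut out by a single element $x$. Write $\Phi(W)$ for the fibre of $E(W)\to E(W^\wedge_Z)$. We have to show that $\Phi(X)\to\Phi(Y)$ is a weak equivalence. Call a map of connective algebras an \emph{isogeny} if each homotopy group of its fibre is killed by a power of $x$.
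\begin{itemize}
\item[\it Step 1.] The functor $\Phi$ inverts isogenies of associative algebras (Proposition~\ref{prop.isog}). This is a form of the pro-excision theorem of \cite{LT}.
\item[\it Step 2.] Suppose that $b$ divides a power of $x$. Then $\Phi$ satisfies Mayer--Vietoris for the two $\bE_\infty$-rings obtained by freely adjoining $a/b$ and $b/a$ (Propositions~\ref{prop.adm} and~\ref{prop.laurent}). The relevant square of rings is a Tor-independent pullback up to isogeny. The theorem of Land and Tamme on pullbacks therefore expresses the failure of Mayer--Vietoris by an isogeny of associative algebras, which is harmless by Step~1. This is the central point: the higher homotopy groups caused by the use of free $\bE_\infty$-rings disappear up to isogeny.
\item[\it Step 3.] After finitely many coverings as in Step~2 and a Nisnevich covering, $X$ and $Y$ have a common closed subspace to which Step~1 applies (Section~\ref{sec.proof}).
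\end{itemize}
The induction in Step~3 is the reduction to Laurent coverings from Tate's acyclicity theorem \cite{Ta}, \cite[\S8.2]{BGR}. As in \cite[\S5.2]{KST} we use the flattening theorem of Raynaud and Gruson to dominate a modification by a blow-up, but we need it only for the underlying ordinary spaces.

\subsection*{Notation}

A \emph{ring} is a connective $\bE_\infty$-ring, and a ring over $A$ is a connective $\bE_\infty$-$A$-algebra. An \emph{$A$-algebra} is an $\bE_1$-algebra in $A$-modules. Tensor products are derived. We write $A\{t\}$ for the free ring over $A$ on a generator of degree $0$. A \emph{space} is a qcqs spectral algebraic space \cite{SAG}; the word \emph{anima} is used for homotopy types. The underlying ordinary algebraic space of $W$ is $W_0$, and $W_B$ denotes a base change to the ring $B$. We abbreviate `locally almost of finite presentation' to \emph{lafp}.

\section{Localizing invariants and formal completions}

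This section fixes terminology and states the results from the literature that we use.

\subsection{Pro-spectra}

A pro-spectrum $F=\{F_\lambda\}$ is \emph{weakly zero} if $\tau_{\le m}F$ is zero in $\Pro(\Sp)$ for every $m$. Equivalently, $\colim_\lambda\map(F_\lambda,T)\simeq0$ for every bounded above spectrum $T$. A map is a \emph{weak equivalence} if its fibre is weakly zero, and a square is \emph{weakly cartesian} if its total fibre is weakly zero. We use the following properties.
\begin{itemize}
\item[(P1)] Weakly zero objects are closed under shifts, fibres and retracts.
\item[(P2)] If $\{F_{\lambda,\mu}\}_{\mu}$ is weakly zero for each $\lambda$, then so is $\{F_{\lambda,\mu}\}_{\lambda,\mu}$.
\item[(P3)] A uniformly bounded below system $\{F_\lambda\}$ of modules over a ring $A$ is weakly zero if and only if all pro-groups $\{\pi_iF_\lambda\}$ vanish. In that case $\{F_\lambda\otimes_AN_\lambda\}$ is weakly zero for every system $\{N_\lambda\}$ of connective modules.
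\end{itemize}
The first two follow from the description by mapping spectra. For (P3), induction over the finite Postnikov filtration shows that $\tau_{\le i}F$ is zero as a pro-$A$-module, and $\pi_i(F_\lambda\otimes_AN_\lambda)=\pi_i(\tau_{\le i}F_\lambda\otimes_AN_\lambda)$.

\subsection{Localizing invariants}

Let $A$ be a ring. A \emph{localizing invariant over $A$} is a functor from small $A$-linear idempotent complete stable $\infty$-categories to spectra which sends exact sequences to fibre sequences. It need not preserve filtered colimits. We write $E(B)=E(\Perf B)$ for an $A$-algebra $B$ and $E(W)=E(\Perf W)$ for a space $W$ over $A$.

\begin{defn}\label{def.conn}
A localizing invariant $E$ over $A$ is \emph{connective} if there is an integer $k$ with the following property: whenever a map $B\to C$ of connective $A$-algebras has $n$-connective fibre, $n\ge1$, the fibre of $E(B)\to E(C)$ is $(n+k)$-connective.
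\end{defn}

The invariants $K$, $\THH$ and $\TC$ are connective \cite[\S2]{LT}. A connective localizing invariant over $A$ restricts to one over any ring over $A$. The next lemma is essentially contained in \cite[\S2.4]{LT}.

\begin{lem}\label{lem.weak}
Let $E$ be connective and let $\{B_\lambda\}\to\{C_\lambda\}$ be a level map of systems of connective $A$-algebras which is a weak equivalence of pro-spectra. Then $\{E(B_\lambda)\}\to\{E(C_\lambda)\}$ is a weak equivalence.
\end{lem}

\begin{proof}
We have $\tau_{\le m+k}E(B)\simeq\tau_{\le m+k}E(\tau_{\le m}B)$. So it suffices to see that $\{\tau_{\le m}B_\lambda\}\to\{\tau_{\le m}C_\lambda\}$ is an equivalence of pro-algebras for all $m\ge0$. It is an equivalence of pro-modules by the proof of (P3). Algebras with homotopy in degrees $[0,m]$ are monadic over modules with homotopy in these degrees, say with monad $\mathbb T$. For two such algebras $B,D$ the anima of algebra maps $B\to D$ is the totalization of the $m$-truncated animae $\Map_A(\mathbb T^\bullet B,D)$. Such totalizations commute with filtered colimits, and each functor $\mathbb T^q$ preserves equivalences of pro-objects. Hence the two pro-algebras corepresent the same functor.
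\end{proof}

Our main tool is the following result, in its $A$-linear form.

\begin{thm}[Land--Tamme {\cite[Main Theorem, Rem.~1.18]{LT}}]\label{thm.LT}
Let $P=C_1\times_DC_2$ be a pullback of $A$-algebras. The pullback square factors naturally as a commutative square of $A$-algebras
\[
\xymatrix{
P\ar[r]\ar[d] & C_2\ar[d]\\
C_1\ar[r] & Q
}
\]
followed by a map of $A$-algebras $Q\to D$, such that
\begin{itemize}
\item[(i)] every localizing invariant over $A$ sends the displayed square to a cartesian square;
\item[(ii)] the map of $A$-modules underlying $Q\to D$ is the canonical map $C_1\otimes_PC_2\to D$.
\end{itemize}
\end{thm}

\subsection{Nisnevich induction}

An \'etale morphism of spaces $V\to W$ is a \emph{Nisnevich covering} if there are quasi-compact opens $\emptyset=W^{0}\subseteq\dots\subseteq W^{l}=W$ such that $V\to W$ has a section over each reduced stratum $W^{j}\setminus W^{j-1}$. Every space has a Nisnevich covering by an affine scheme \cite[Thm.~3.4.2.1]{SAG}. Suppose that $W$ is affine and that for each point we are given an affine \'etale neighbourhood with trivial residue field extension. Then finitely many of these form a Nisnevich covering \cite[App.~A]{BH}.

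Localizing invariants send Nisnevich squares of spaces to cartesian squares \cite[App.~A]{CMNN}. We use this in the following way.

\begin{lem}\label{lem.nis}
Let $V\to W$ be a Nisnevich covering with $V$ affine. Let $F$ be a contravariant functor from spaces \'etale over $W$ to $\Pro(\Sp)$ which vanishes on $\emptyset$ and sends Nisnevich squares to cartesian squares. If $F(V')$ is weakly zero for all affine $V'$ \'etale over $V$, then $F(W)$ is weakly zero.
\end{lem}

\begin{proof}
By induction on the number of members of an affine open covering, $F$ is weakly zero on all quasi-compact opens of $V$. Remove from $V\times_WW^{j}$ those points over $W^{j}\setminus W^{j-1}$ which do not lie on the given section. The result is a quasi-compact open of $V$ which together with $W^{j-1}$ forms a Nisnevich square over $W^{j}$. Now use induction on $j$.
\end{proof}

\subsection{Formal completions}\label{subsec.compl}

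Let $X$ be a space and $Z\subseteq|X|$ a closed subset with quasi-compact complement. The formal completion $X^\wedge_Z=\{X_\lambda\}$ is the system of all closed immersions $X_\lambda\to X$ with image in $Z$; we enlarge the universe to make it small.

A morphism of spaces $g\colon W\to X$ with image in $Z$ has an initial factorization through some $X_\lambda$. It is given by the subalgebra of $\tau_{\ge0}g_*\mathcal O_W$ formed by the components in the image of $\pi_0\mathcal O_X$. The same construction, applied to finite limits of structure sheaves, shows that the system is filtered. It follows that for affine $W$ over $X$
\begin{equation}\label{eq.compl}
\colim_\lambda\Map_X(W,X_\lambda)\simeq
\begin{cases} * & \text{if $W$ maps into $Z$,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
In particular the completion of a space $Y$ over $X$ along the preimage of $Z$ is $Y^\wedge_Z=\{Y\times_XX_\lambda\}$.

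For affine $X$ there is an explicit model, cf.\ \cite[\S8.1.2]{SAG}. Let $A$ be a ring and $x\in\pi_0A$, represented by a point of $\Omega^\infty A$. Put
\[
A(x^n)=A\otimes_{A\{t\}}A ,
\]
where $t$ maps to $x^n$ and to $0$ respectively. Then $\pi_0A(x^n)=\pi_0A/x^n$. For a ring $B$ over $A$, maps $A(x^n)\to B$ over $A$ are paths from $x^n$ to $0$ in $\Omega^\infty B$. Multiplication of paths by $x$ defines maps $A(x^{n+1})\to A(x^n)$. The colimit of $\Map_A(A(x^n),B)$ is the anima of paths from $1$ to $0$ in $\Omega^\infty B[x^{-1}]$. It is contractible if $x$ is nilpotent in $\pi_0B$, and empty otherwise.

For $x_1,\dots,x_r\in\pi_0A$ and $\bn\in\N^r$ put $A(\bx^\bn)=A(x_1^{n_1})\otimes_A\dots\otimes_AA(x_r^{n_r})$. Suppose that $\Spec A\to X$ is a morphism under which $Z$ has preimage $V(x_1,\dots,x_r)$. Then \eqref{eq.compl} and the Yoneda lemma give an equivalence of ind-schemes over $A$
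\begin{equation}\label{eq.model}
\{\Spec A\times_XX_\lambda\}_\lambda\simeq\{\Spec A(\bx^\bn)\}_\bn .
\end{equation}

\section{Excision for isogenies}\label{sec.isog}

In this section and the next we fix a ring $A$, an element $x\in\pi_0A$ and a connective localizing invariant $E$ over $A$. We write $A_n=A(x^n)$. For an $A$-algebra $B$ and a space $W$ over $A$ we put
\begin{align*}
\Phi(B)&=\{\fib(E(B)\to E(B\otimes_AA_n))\}_n,\\
\Phi(W)&=\{\fib(E(W)\to E(W_{A_n}))\}_n .
\end{align*}
Each level of $\Phi$ comes from a localizing invariant over $A$, because base change to $A_n$ preserves exact sequences. Replacing $A$ by a ring over $A$ does not change $\Phi$ on the objects over that ring.

\subsection{Negligible modules}

\begin{defn}
An $A$-module $M$ is \emph{negligible} if it is bounded below and each $\pi_iM$ is killed by a power of $x$, which may depend on $i$. A map is an \emph{isogeny} if its fibre is negligible.
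\end{defn}

Negligible modules are closed under shifts and fibres. So isogenies have the two-out-of-three property.

\begin{lem}\label{lem.negl}
Let $B$ be a ring over $A$ and $M$ a bounded below $B$-module.
\begin{itemize}
\item[(i)] If $M$ is negligible, so is $M\otimes_BN$ for every bounded below $B$-module $N$.
\item[(ii)] If $M\otimes_B\pi_0B$ is negligible, so is $M$.
\item[(iii)] If $M$ is almost perfect and $M[x^{-1}]\simeq0$, then $M$ is negligible.
\item[(iv)] If $M$ is negligible, then $M\to\{M\otimes_AA_n\}_n$ is a weak equivalence.
\end{itemize}
\end{lem}

\begin{proof}
(i) Each homotopy group of $M\otimes_BN$ depends only on a truncation of $M$. So we may assume that $M$ is discrete. Then some power of $x$ is zero as an endomorphism of $M$.

(ii) By (i) applied to $\pi_0B$, the module $M\otimes_BN$ is negligible for every discrete $N$. Hence so is $M\otimes_B\tau_{\le m}B$, which agrees with $M$ in a range of degrees growing with $m$.

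(iii) By definition $\tau_{\le m}M$ is compact among $m$-truncated $B$-modules. Its colimit along multiplication by $x$ vanishes. So some power of $x$ acts on it by zero.

(iv) By (P3) this is a statement about homotopy pro-groups. As in (i) we may assume that $M$ is a discrete module over $\Lambda=\pi_0A/x^e$ for some $e$. For $n\ge e$ there is a unique path from $x^n$ to $0$ in $\Lambda$. It identifies the functor corepresented by $\Lambda\otimes_AA_n$ on rings over $\Lambda$ with $\Omega^{\infty+1}$, and the transition maps with multiplication by $x$. Thus $\Lambda\otimes_AA_n\simeq\Sym_\Lambda(\Lambda[1])$, with transition maps $\Sym(x)$. A composite of $e$ of these is $\Sym(0)$. Hence $\Lambda\to\{\Lambda\otimes_AA_n\}$ is an equivalence of pro-$\Lambda$-modules, and we tensor it with $M$.
\end{proof}

\begin{lem}\label{lem.closed}
Let $B\to C$ be a map of rings over $A$ which is almost of finite presentation, surjective on $\pi_0$, and an equivalence after inverting $x$. Then it is an isogeny.
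\end{lem}

\begin{proof}
The first two conditions imply that $C$ is an almost perfect $B$-module \cite[Cor.~5.2.2.2]{SAG}. Apply Lemma~\ref{lem.negl}(iii) to the fibre.
\end{proof}

\subsection{Invariance under isogenies}

The argument below is that of the pro-excision theorem in \cite[\S2.4]{LT}; compare also the treatment of finite morphisms in \cite{KeST}. It will be important that the algebras need not be commutative.

\begin{prop}\label{prop.isog}
If $B\to C$ is an isogeny of connective $A$-algebras, then $\Phi(B)\to\Phi(C)$ is a weak equivalence.
\end{prop}

\begin{proof}
Put $B_n=B\otimes_AA_n$, $C_n=C\otimes_AA_n$ and $P_n=B_n\times_{C_n}C$. The algebra $P_n$ is connective, as $\pi_0C\to\pi_0C_n$ is surjective. If $F$ is the fibre of $B\to C$, then the fibre of $B\to P_n$ is that of $F\to F\otimes_AA_n$. So $B\to\{P_n\}$ is a weak equivalence by Lemma~\ref{lem.negl}(iv).

Let $Q_n\to C_n$ be the map attached to the pullback $P_n$ by Theorem~\ref{thm.LT}. On underlying modules it is the second map in
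\[
C_n\simeq B_n\otimes_BC\to B_n\otimes_{P_n}C\to C_n ,
\]
and the composite is the identity. In particular $Q_n$ is connective. The first map is the realization of the map of bar constructions
\[
B_n\otimes_AB^{\otimes_Aq}\otimes_AC\to B_n\otimes_AP_n^{\otimes_Aq}\otimes_AC .
\]
For each $q$ this is a weak equivalence of towers by (P3). All terms are connective, so only finitely many $q$ contribute to a given homotopy group of the realization. Therefore $\{Q_n\}\to\{C_n\}$ is a weak equivalence.

By Theorem~\ref{thm.LT}(i) we have $E(P_n)\simeq E(B_n)\times_{E(Q_n)}E(C)$. By Lemma~\ref{lem.weak} we may, up to weak equivalence, replace $P_n$ by $B$ and $Q_n$ by $C_n$ in this formula. This is the assertion.
\end{proof}

\begin{cor}\label{cor.closed}
Let $W'\to W$ be a lafp closed immersion of spaces over $A$ which is an equivalence after inverting $x$. Then $\Phi(W)\to\Phi(W')$ is a weak equivalence.
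\end{cor}

\begin{proof}
By Lemma~\ref{lem.nis} we may assume that $W$ is affine. Then Lemma~\ref{lem.closed} and Proposition~\ref{prop.isog} apply.
\end{proof}

\section{Descent for Laurent coverings}\label{sec.laurent}

\subsection{Admissible squares}

\begin{defn}\label{def.adm}
A commutative square of rings over $A$
\begin{equation}\label{eq.adm}
\begin{split}
\xymatrix{
B\ar[r]\ar[d] & C_2\ar[d]\\
C_1\ar[r] & D
}
\end{split}
\end{equation}
is \emph{admissible} if
\begin{itemize}
\item[(a)] $\pi_0C_1\oplus\pi_0C_2\to\pi_0D$ is surjective,
\item[(b)] $C_1\otimes_BC_2\to D$ is an isogeny,
\item[(c)] $B\to C_1\times_DC_2$ is an isogeny.
\end{itemize}
\end{defn}

By Lemma~\ref{lem.negl}(i), admissible squares are stable under base change along any map of rings $B\to B'$.

\begin{prop}\label{prop.adm}
For an admissible square \eqref{eq.adm} and a space $W$ over $B$, the square
\[
\xymatrix{
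\Phi(W)\ar[r]\ar[d] & \Phi(W_{C_2})\ar[d]\\
\Phi(W_{C_1})\ar[r] & \Phi(W_D)
}
\]
is weakly cartesian.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.nis} we may assume that $W$ is affine, and after a base change that $W=\Spec B$. The pullback $P=C_1\times_DC_2$ is connective by (a). Theorem~\ref{thm.LT} provides a map of connective $A$-algebras $Q\to D$ with
\[
\Phi(P)\simeq\Phi(C_1)\times_{\Phi(Q)}\Phi(C_2).
\]
In view of (c) and Proposition~\ref{prop.isog}, it remains to prove that $Q\to D$ is an isogeny. By (b) and Theorem~\ref{thm.LT}(ii) it is equivalent to prove that $C_1\otimes_BC_2\to C_1\otimes_PC_2$ is an isogeny. This map is the realization of the maps
\[
C_1\otimes_AB^{\otimes_Aq}\otimes_AC_2\to C_1\otimes_AP^{\otimes_Aq}\otimes_AC_2 .
\]
Their cofibres are connective, and they are negligible by (c) and Lemma~\ref{lem.negl}(i). Each homotopy group of the realization of the cofibres has a finite filtration by subquotients of their homotopy groups. So it is killed by a power of $x$.
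\end{proof}

\subsection{Laurent squares}

\begin{prop}\label{prop.laurent}
Let $B$ be a ring over $A$ and let $a,b\in\pi_0B$, where $b$ divides a power of $x$. There is an admissible square \eqref{eq.adm} such that $b$ divides $a$ in $\pi_0C_1$ and $a$ divides $b$ in $\pi_0C_2$.
\end{prop}

\begin{proof}
Define
\[
C_1=B\{T\}\otimes_{B\{t\}}B,\qquad C_2=B\{S\}\otimes_{B\{t\}}B ,
\]
where $t$ maps to $0$ in $B$, and to $bT-a$ and $aS-b$ respectively in the first factor. These rings are of finite presentation over $B$, and
\[
\pi_0C_1=\pi_0B[T]/(bT-a),\qquad\pi_0C_2=\pi_0B[S]/(aS-b).
\]
Put $D=C_1[T^{-1}]$. Since $aT^{-1}-b$ vanishes in $\pi_0D$, there is a map $C_2\to D$ over $B$ with $S\mapsto T^{-1}$. We fix one. Condition (a) holds because $\pi_0D$ is spanned over $\pi_0B$ by the integral powers of $T$.

Let $B'$ be a ring over $B[b^{-1}]$. The anima $\Map_B(C_1,B')$ is the fibre over $a$ of multiplication by $b$ on $\Omega^\infty B'$, so it is contractible. The anima $\Map_B(C_2,B')$ is the fibre over $b$ of multiplication by $a$. It is contractible if $a$ is invertible in $\pi_0B'$, and empty otherwise. Hence
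\begin{equation}\label{eq.generic}
C_1[b^{-1}]\simeq B[b^{-1}],\qquad C_2[b^{-1}]\simeq D[b^{-1}]\simeq B[a^{-1},b^{-1}].
\end{equation}
Thus $C_1\otimes_BC_2\to D$ becomes an equivalence after inverting $b$, and so after inverting $x$. It is surjective on $\pi_0$, and its source and target are of finite presentation over $B$. Condition (b) follows from Lemma~\ref{lem.closed}.

Given (b), condition (c) says that the total fibre $F$ of the square
\begin{equation}\label{eq.tensor}
\begin{split}
\xymatrix{
B\ar[r]\ar[d] & C_2\ar[d]\\
C_1\ar[r] & C_1\otimes_BC_2
}
\end{split}
\end{equation}
is negligible. We show that each $\pi_iF$ is killed by a power of $b$. So for the rest of the proof we take negligibility with respect to $b$, and $A$ plays no role. The formation of $F$ commutes with base change in $B$. By Lemma~\ref{lem.negl}(ii) we may assume that $B$ is discrete. Then $B$ is a ring over the ordinary polynomial ring $\Z[a,b]$, and by Lemma~\ref{lem.negl}(i) we may assume that $B=\Z[a,b]$.

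Now all rings in \eqref{eq.tensor} are noetherian, that is, they have noetherian $\pi_0$ and finitely generated homotopy modules \cite[Prop.~7.2.4.31]{HA}. The square maps to the square of discrete rings
\begin{equation}\label{eq.plane}
\begin{split}
\xymatrix{
\Z[a,b]\ar[r]\ar[d] & \Z[a,S]\ar[d]\\
\Z[b,T]\ar[r] & \Z[b,T^{\pm1}]
}
\end{split}
\end{equation}
in which $a=bT$ and $S=T^{-1}$. At each corner the comparison map is surjective on $\pi_0$, and by \eqref{eq.generic} it is an equivalence after inverting $b$. The homotopy groups of its fibre are therefore finitely generated $b$-power torsion modules, so it is an isogeny. Finally, the total fibre of \eqref{eq.plane} is zero. Indeed, $\Z[b,T^{\pm1}]$ has the basis $b^iT^j$ with $i\ge0$, and the three subrings are spanned by the monomials with $j\ge0$, with $j\le i$, and with $0\le j\le i$.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

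We first prove Theorem~\ref{thm.B} for affine $X$ and principal $Z$. In Subsections~\ref{subsec.section} and~\ref{subsec.induction} we keep $A$, $x$, $E$ and $\Phi$ as in Section~\ref{sec.isog}. We put $X=\Spec A$ and $U=\Spec A[x^{-1}]$, and we fix a modification $f\colon Y\to X$ along $V(x)$. For a ring $B$ over $A$ let
\[
\Psi(B)=\fib(\Phi(B)\to\Phi(Y_B)),
\]
and let $\bar B$ be the quotient of $\pi_0B$ by its $x$-power torsion.

\subsection{Modifications with a section modulo torsion}\label{subsec.section}

\begin{lem}\label{lem.section}
If there is an $X_0$-morphism $s\colon\Spec\bar B\to Y_0$, then $\Psi(B)$ is weakly zero.
\end{lem}

\begin{proof}
After a base change we may assume that $B=A$. Put $\bar X=\Spec\bar A$. This is a closed subscheme of $X_0$ which contains $U_0$, and its formation commutes with \'etale base change. Since $Y_0$ is separated over $X_0$, the map $s$ is a closed immersion. Over $U_0$ it is inverse to $f$.

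We first move $s$ into an affine chart. Let $V\to Y$ be a Nisnevich covering with $V$ affine. The base change of $\bar X$ to the henselization of $X_0$ at a point is empty or henselian local, so there $s$ lifts to $V_0$. Such a lift spreads out to an affine \'etale neighbourhood of the point with trivial residue field extension. So $s$ lifts over an affine Nisnevich covering of $X$, and hence over every affine scheme \'etale over that covering. By Lemma~\ref{lem.nis} we may assume that $s$ lifts to a map $\sigma\colon\bar X\to V_0$, where $V=\Spec C$ is \'etale over $Y$.

The closed subscheme $V_0\times_{Y_0}\bar X$ of $V_0$ is \'etale and separated over $\bar X$. It is thus the disjoint union of $\sigma(\bar X)$ and a second closed subscheme. We invert an element of $\pi_0C$ which is $1$ on the first and $0$ on the second. Afterwards $V_0\times_{Y_0}\bar X=\bar X$. Hence $V\to Y$ is an equivalence over $U$, that is,
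\[
A[x^{-1}]\simeq C[x^{-1}].
\]
Consequently the kernel of $\sigma^*\colon\pi_0C\to\bar A$ consists of $x$-power torsion elements.

Let $c_1,\dots,c_l$ generate $\pi_0C$ as a $\pi_0A$-algebra, and choose $a_j\in\pi_0A$ lifting $\sigma^*(c_j)$. The elements $c_j-a_j$ are killed by some $x^N$. We set them equal to zero without changing $C[x^{-1}]$, by the construction used in \cite[\S2.4]{KeST}. Let $M=\cofib(x^N\colon C\to C)^{\oplus l}$, and choose a map of $C$-modules $M\to C$ which sends the $j$-th generator to $c_j-a_j$. Using this map and the zero map, form
\[
C'=C\otimes_{\Sym_C(M)}C .
\]
Since $M$ is perfect and connective, $C'$ is a ring of finite presentation over $C$. Since $M[x^{-1}]\simeq0$, we have $C'[x^{-1}]\simeq C[x^{-1}]$. Moreover $\pi_0C'=\pi_0C/(c_j-a_j)_j$ is a quotient of $\pi_0A$.

Put $X'=\Spec C'$. Then $X'\to X$ is a closed immersion. So is $X'\to Y$, because $Y$ is separated over $X$. Both maps are lafp and are equivalences over $U$. By Corollary~\ref{cor.closed}, the composite and the second map in
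\[
\Phi(X)\to\Phi(Y)\to\Phi(X')
\]
are weak equivalences. Hence so is the first.
\end{proof}

\subsection{Induction over Laurent coverings}\label{subsec.induction}

\begin{prop}\label{prop.principal}
The pro-spectrum $\Psi(A)$ is weakly zero.
\end{prop}

\begin{proof}
The morphism $Y_0\to X_0$ is proper and an isomorphism over the quasi-compact open $U_0$. By Raynaud--Gruson \cite[Cor.~5.7.12]{RG}, see also \cite[Tag 081T]{St} for schemes, there is a finitely generated ideal $J\subseteq\pi_0A$ with $V(J)\subseteq V(x)$ such that the ordinary blow-up of $X_0$ in $J$ admits an $X_0$-morphism to $Y_0$. The ideal $J$ contains a power of $x$. So the proposition is the case $B=A$ of the following claim.

\begin{claim}
Let $B$ be a ring over $A$ such that $J\pi_0B=(b,a_1,\dots,a_r)$, where $b$ divides a power of $x$. Then $\Psi(B)$ is weakly zero.
\end{claim}

We use induction on $r$. Suppose that $r=0$. Since $x$ is a non-zero-divisor of $\bar B$, so is $b$. Hence $J\bar B$ is an invertible ideal, and $\Spec\bar B\to X_0$ lifts to the blow-up and thus to $Y_0$. Lemma~\ref{lem.section} applies.

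Suppose that $r>0$. Take the admissible square of Proposition~\ref{prop.laurent} for the pair $a_r,b$. In $\pi_0C_1$ and in $\pi_0D$ the extension of $J$ is $(b,a_1,\dots,a_{r-1})$. In $\pi_0C_2$ it is $(a_r,a_1,\dots,a_{r-1})$, and there $a_r$ divides $b$, hence a power of $x$. By induction $\Psi(C_1)$, $\Psi(C_2)$ and $\Psi(D)$ are weakly zero. Proposition~\ref{prop.adm}, applied to $\Spec B$ and to $Y_B$, shows that
\[
\Psi(B)\to\Psi(C_1)\times_{\Psi(D)}\Psi(C_2)
\]
is a weak equivalence. This proves the claim.
\end{proof}

\subsection{The general case}\label{subsec.general}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
For $V$ \'etale over $X$, let $F(V)$ be the total fibre of $E$ applied to the base change of \eqref{eq.square} to $V$. The functor $F$ sends Nisnevich squares to cartesian squares. By Lemma~\ref{lem.nis} we may therefore assume that $X=\Spec A$ and $Z=V(x_1,\dots,x_r)$.

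For a ring $B$ over $A$ put $G(B)=\fib(E(B)\to E(Y_B))$. By \eqref{eq.model} we have to show that $G(A)\to\{G(A(\bx^\bn))\}_\bn$ is a weak equivalence. For each $i$ the map $Y_B\to\Spec B$ is a modification along $V(x_i)$. Proposition~\ref{prop.principal}, applied to $B$ and $x_i$, says that
\[
G(B)\to\{G(B\otimes_AA(x_i^n))\}_n
\]
is a weak equivalence. Take $B=A(x_1^{n_1})\otimes_A\dots\otimes_AA(x_{i-1}^{n_{i-1}})$. By (P2) the map remains a weak equivalence when $n_1,\dots,n_{i-1}$ are also regarded as pro-indices. Composing these weak equivalences for $i=1,\dots,r$ completes the proof.
\end{proof}

\section{Applications}

\subsection{Adic thickenings}

\begin{proof}[Proof of Corollary~\ref{cor.C}]
A proper morphism of noetherian spaces is lafp \cite[Prop.~7.2.4.31]{HA}, so Theorem~\ref{thm.A} applies. Let $W$ be $X$ or $Y$, with its adic sequence $(W_m)$ and its formal completion $\{W_\lambda\}$. It suffices to show that both maps
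\[
\{K(W_\lambda)\}_\lambda\to\{K(W_\lambda\times_WW_m)\}_{\lambda,m}\leftarrow\{K(W_m)\}_m
\]
are weak equivalences. By Lemma~\ref{lem.nis} we may assume that $W=\Spec A$ and $W_m=\Spec B_m$, and that the ideal is $I=(x_1,\dots,x_r)$. By \eqref{eq.model}, (P2) and Lemma~\ref{lem.weak}, it is enough to prove that
\[
B_m\to\{B_m\otimes_AA(\bx^\bn)\}_\bn\qquad\text{and}\qquad A(\bx^\bn)\to\{B_m\otimes_AA(\bx^\bn)\}_m
\]
are weak equivalences, for fixed $m$ and for fixed $\bn$ respectively. For the first map apply Lemma~\ref{lem.negl}(iv) to $x_1,\dots,x_r$ in turn.

For the second put $\Lambda=\pi_0A$. The fibre of $A\to B_m$ has homotopy groups $I^m\pi_iA$, and those of $A(\bx^\bn)\otimes_A\Lambda$ are killed by some $I^e$. By Postnikov filtrations and (P3), it suffices to show that $\{\Lambda/I^e\otimes_\Lambda I^mM\}_m$ is weakly zero for every finitely generated discrete $\Lambda$-module $M$. Let $L_\bullet$ be the complex obtained by tensoring $M$ with a resolution of $\Lambda/I^e$ by finitely generated free modules. The tower in question is $\{I^mL_\bullet\}_m$. Let $Z_j$ denote the cycles in $L_j$, so that $I^eZ_j\subseteq dL_{j+1}$. By the Artin--Rees lemma there is a $c$ such that for large $m$
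\[
Z_j\cap I^mL_j\subseteq I^{m-c}Z_j\subseteq d(I^{m-c-e}L_{j+1}).
\]
Hence $\{H_j(I^mL_\bullet)\}_m$ is zero as a pro-group.
\end{proof}

\begin{ex}\label{ex.toric}
A fan $\Sigma$ with character lattice $M$ defines a noetherian spectral scheme $X_\Sigma$, glued from the spherical monoid rings $\bS[\sigma^\vee\cap M]$. It does not come from a derived scheme. A subdivision $\Sigma'$ gives a proper morphism $X_{\Sigma'}\to X_\Sigma$, which is an equivalence outside the zero locus of a monomial ideal $I$. Collapsing the monomials in $I^m$ to a base point and taking suspension spectra gives compatible adic sequences on both schemes. So Corollary~\ref{cor.C} yields a Mayer--Vietoris sequence of pro-groups for the $K$-theory of toric varieties over $\bS$ and their monomial thickenings.
\end{ex}

\subsection{Coefficients and generic fibres}

Let $\mathcal A$ be a connective quasi-coherent sheaf of $\bE_1$-algebras on a space $X$. For a space $W$ over $X$ put
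\[
K(W;\mathcal A)=K(\Perf(W)\otimes_{\Perf(X)}\Perf(\mathcal A)).
\]

\begin{cor}
For a modification $Y\to X$ along $Z$, the functor $K(-;\mathcal A)$ sends \eqref{eq.square} to a weakly cartesian square.
\end{cor}

\begin{proof}
The functor comes from a localizing invariant of $\Perf(X)$-linear $\infty$-categories, so it sends Nisnevich squares to cartesian squares. By Lemma~\ref{lem.nis} we may assume that $X=\Spec A$. Then $K(-\otimes_A\mathcal A)$ is a connective localizing invariant over $A$, and Theorem~\ref{thm.B} applies.
\end{proof}

As in Morrow's construction for rigid analytic varieties \cite[\S3]{Mo3}, define the continuous $K$-theory of the generic fibre of $X^\wedge_Z$ as the pushout $K^{\mathrm{cont}}(X,Z)$ of $K(U)\leftarrow K(X)\to K(X^\wedge_Z)$ in pro-spectra. It does not depend on the spectral model.

\begin{cor}
For a modification $f\colon Y\to X$ along $Z$, the map $K^{\mathrm{cont}}(X,Z)\to K^{\mathrm{cont}}(Y,f^{-1}Z)$ is a weak equivalence.
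\end{cor}

\begin{proof}
The source is the cofibre of $\fib(K(X)\to K(X^\wedge_Z))\to K(U)$, and likewise for the target. Now use Theorem~\ref{thm.A}.
\end{proof}

\subsection{Sharpness}

\begin{ex}\label{ex.sharp}
Let $A$ be the trivial square-zero extension of $\Q[x]$ by $F=\bigoplus_{m\ge1}(\Q[x]/x^m)[m]$. This ring is noetherian, and $\Spec\Q[x]\to\Spec A$ is a modification along $V(x)$. A ring is naturally a retract of its topological Hochschild homology. So the total fibre of $\THH$ on \eqref{eq.square} has the tower
\[
F_n=\fib(F\to F\otimes_AA(x^n))
\]
as a retract. For $m>n$ the map $\pi_mF_n\to\pi_mF$ is non-zero, because $x^n$ kills $\pi_m(F\otimes_AA(x^n))$ but not $\pi_mF$. Hence $\{\bigoplus_m\pi_mF_n\}_n$ is a non-zero pro-group. It follows that the square for $\THH$ is not cartesian in $\Pro(\Sp)$. It also follows that the square for the localizing invariant $\bigoplus_{m\ge0}\THH[-m]$ is not even weakly cartesian.
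\end{ex}

\end{document}
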